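# Lattice pinning and arrested wetting in the quantum Ising model under Lindblad dissipative dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze wetting in a slab of fully connected quantum Ising layers that evolves under a self-consistent Lindblad equation. Numerical work on this model reported a unique steady state, a film whose thickness diverges at the first-order transition, and a relaxation time that diverges with a bath-dependent exponent between 1.4 and 2.1. We prove that the asymptotic behavior is different. At every temperature the equilibrium thickness grows logarithmically, with an amplitude that we obtain exactly. For all $T\le 0.4$, and at all but finitely many higher temperatures, the lattice pins the interface. The number of stable steady states then grows at least linearly with the length of the slab, and the equilibrium film thickens through infinitely many first-order layering transitions. The film grown by the Lindblad dynamics, in contrast, stays bounded as the transition is approached. Finally, the relaxation exponent of any family of stable steady states is independent of the bath coupling, and for the pinned equilibrium film it must be smaller than one.

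## I. Introduction

Close to a first-order transition, a surface that favors the metastable phase is covered by a film of that phase. For short-range forces, continuum mean-field theory predicts that the film thickness diverges logarithmically at coexistence [1,2]. Del Re, Fabrizio and Tosatti derived this law at a quantum transition, in the continuum limit of a stack of fully connected Ising layers [3].

Artiaco, Nava and Fabrizio [4] kept the layers discrete and coupled each one to a bath through the self-consistent Lindblad equation (LE) of Ref. [5]. They integrated the LE numerically and reached three conclusions. The slab relaxes to a steady state that depends neither on the initial condition nor on the bath coupling $\Gamma$. The resulting film diverges logarithmically at the critical transverse field $h_c$. The relaxation time behaves as $|h-h_c|^{-\alpha}$, with $\alpha=1.4,\,1.8,\,2.1$ for $\Gamma=0.2,\,0.5,\,0.9$. Later work on this type of LE has studied the linear stability of homogeneous states [6]. We know of no rigorous treatment of the slab.

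There is reason to doubt that these conclusions survive arbitrarily close to $h_c$. Classical lattice mean-field theories show pinned interfaces and layering transitions [7,8]. Pinning is also familiar from Frenkel-Kontorova chains [9] and from discrete reaction-diffusion equations, where it is proved with stationary sub- and supersolutions [10,11]. We borrow these ideas, but they leave two difficulties. First, pinning is not automatic, because some lattices have a continuous family of stationary interfaces [12,13]. Second, the LE includes spin precession and has no comparison principle, so a moving interface can overshoot a static barrier.

In this article we resolve both difficulties and prove the following.

1. The free energy decreases under the LE, and every trajectory converges.
2. The interface is pinned for $T\le0.4$ and at all but finitely many higher temperatures. For $T\le 0.4$ and $2.6302\le h\le2.6321$, a slab of 50 layers has at least 42 stable steady states.
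3. The equilibrium thickness is $(2\kappa)^{-1}\ln(1/|h-h_c|)+O(1)$, with $\kappa$ explicit. With pinning, it grows by jumps.
4. With pinning, the protocol of Ref. [4] produces a film of bounded thickness, and so fails to reach equilibrium near $h_c$.
5. The relaxation rate is comparable to a static stiffness. For the equilibrium film $\alpha\le1$, and $\alpha<1$ with pinning.

Section II treats one layer, and Section III defines the slab. Section IV proves the five results in this order. Section V summarizes them and states what remains open.

## II. Single-layer system

Here we fix the notation and derive the properties of the bulk phase diagram that the proofs require.

### A. The quantum spin model for one layer

A layer of $N$ spins in a transverse field $h>0$ has the Hamiltonian

$$H=-h\sum_i\sigma_i^x-\frac1N\Big(\sum_i\sigma^z_i\Big)^2-\frac1{N^3}\Big(\sum_i\sigma_i^z\Big)^4 .\tag{1}$$

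For $N\to\infty$ its state is a Bloch vector $\mathbf m=(x,y,z)$, with entropy $S(\mathbf m)$ per spin.

For a field $\mathbf B=(h,0,b)$, write $R=|\mathbf B|$, $\mathbf n=\mathbf B/R$, $a=\tanh\beta R$ and $\Lambda(b)=T\ln(2\cosh\beta R)$. At $T=0$, set $a=1$ and $\Lambda=R$. The Gibbs state of a spin in this field is $\mathbf m^{\rm eq}(b)=a\mathbf n$. Its $z$ component,

$$G(b)=\Lambda'(b)=ab/R,$$

is an odd analytic bijection from $\mathbb R$ onto $(-1,1)$, with $G'>0$. Let $\varphi=G^{-1}$. The free energy at fixed $z$ is

$$W(z)=\min_{x,y}[-TS-hx]-z^2-z^4=\sup_b[bz-\Lambda(b)]-z^2-z^4 .\tag{2}$$

With $q=\varphi(z)/z=R/a$, we have

$$\frac{W'(z)}z=q-2-4z^2,\qquad z^2=a^2-\frac{h^2}{q^2},\qquad q=T\sum_{k\ge0}\frac{a^{2k}}{2k+1}\quad(T>0).\tag{3}$$

The series shows that $a^2$ is increasing and concave in $q$. Hence $z^2$ is increasing and strictly concave in $q$, as it also is at $T=0$. Therefore $W'(z)/z$ is a strictly convex function of $z^2$. It has at most two zeros, and if it has two they are simple.

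By Eq. (3), $W(z)-W(0)$ increases with $h$ and with $T$. Thus $z=0$ is a global minimum exactly for $h\ge h_c(T)$, where $h_c$ vanishes at some temperature $T_0$.

The whole line $h_c(T)$ is of first order, as noted in Ref. [3]. To see this, use $dq/da^2\le q/[2(1-a^2)]$, which gives $dz^2/dq\ge2/q$ at $z=0$. If $W''(0)=0$, then $q=2$ and $dq/dz^2\le1<4$ there, so $z=0$ would not be a minimum.

On and near the line, $W$ therefore has three nondegenerate minima, which we call wells. They are the paramagnet (P) at $0$ and the ferromagnets (F) at $\pm z_F$, separated by maxima at $\pm z_*$. Since $\partial W/\partial(h^2)=-1/(2q)$, the difference $W(z_F)-W(0)$ has a positive derivative in $h^2$. In particular, $h_c^2(T)$ is analytic on $(0,T_0]$.

At $T=0$, the critical field is the maximum of $(1+x)(2-x^2)$, where $x=\sqrt{1-z^2}$. This gives

$$h_c=\frac{34+14\sqrt7}{27}=2.63113\ldots,\qquad \sqrt{1-z_F^2}=\frac{\sqrt7-1}{3}.\tag{4}$$

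### B. Lindblad master equation for one layer

The jump operators of Refs. [4,5] raise and lower the spin along the instantaneous field, with rates that obey detailed balance. The LE is then

$$\dot{\mathbf m}=-M\,[\mathbf m-\mathbf m^{\rm eq}(b)],\qquad M\mathbf v=\gamma\mathbf v+\gamma(\mathbf n\cdot\mathbf v)\mathbf n+2R\,\mathbf n\times\mathbf v .\tag{5}$$

Here $\gamma$ is the sum of the two jump rates and is proportional to $\Gamma$. We allow any positive smooth function $\gamma(R)$, which includes the choice of Ref. [4].

## III. Multi-layer system

We now stack the layers and collect three elementary properties of the static problem.

### A. The quantum spin model for the slab

The layers are labeled $\ell=0,\dots,L$, and the two outer ones are frozen. Layer $L$ is in the stable phase $z_s$, and layer $0$ is in the metastable phase $z_f$ that forms the film. Thus $(z_f,z_s)=(z_F,0)$ for $h>h_c$, and $(z_f,z_s)=(0,z_F)$ for $h<h_c$.

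The longitudinal field used in Ref. [4] is

$$b_\ell(z)=z_\ell+2z_\ell^3+Q(z_\ell,z_{\ell-1})+Q(z_\ell,z_{\ell+1}),\qquad Q(z,w)=\tfrac12w+zw^2 .\tag{6}$$

With $V(z,w)=\frac14(z-w)^2+\frac14(z^2-w^2)^2$, the free energy and its minimum at a fixed profile $z$ are

$$\mathcal F(\mathbf m)=\sum_{\ell=1}^{L-1}\big[-TS(\mathbf m_\ell)-hx_\ell-z_\ell^2-z_\ell^4-W(z_s)\big]+\sum_{\ell=0}^{L-1}V(z_\ell,z_{\ell+1}),$$

$$\Phi(z)=\sum_{\ell=1}^{L-1}\big[W(z_\ell)-W(z_s)\big]+\sum_{\ell=0}^{L-1}V(z_\ell,z_{\ell+1}).\tag{7}$$

They satisfy $\mathcal F\ge\Phi\ge0$ and $\partial_\ell\Phi=\varphi(z_\ell)-b_\ell(z)$. A profile is therefore stationary when $z_\ell=\mathcal G_\ell(z):=G(b_\ell(z))$.

An *equilibrium* profile is a global minimizer of $\Phi$. As in Ref. [4], the thickness of the film is

$$\mathcal A=\sum_{\ell=0}^{L}\frac{z_\ell-z_s}{z_f-z_s}.$$

We shall use the following facts.

**(F1) Comparison.** On profiles with entries in $[-\frac14,1]$, the map $\mathcal G_\ell$ is nondecreasing in $z_{\ell\pm1}$. Indeed, $\partial_wQ=\frac12+2zw\ge0$ there.

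**(F2) Contraction.** There are $\rho_0>0$ and $\theta<1$ such that

$$|\mathcal G_\ell(z)-\mathcal G_\ell(z')|\le\theta\max_{|j-\ell|\le1}|z_j-z_j'|$$

whenever these entries lie within $3\rho_0$ of one well. Indeed, at a well the three partial derivatives are positive and add up to $(2+12z^2)/\varphi'(z)$, which is less than $1$ because $W''>0$. For a stationary profile in this region, the distances $d_\ell$ from the well obey $d_\ell\le\theta\max(d_{\ell-1},d_{\ell+1})$.

**(F3) Equilibrium profiles are monotone and lie in $[0,z_F]$.** Replacing $z_\ell$ by $|z_\ell|$ does not raise $\Phi$, and cutting off values above $z_F$ lowers it. A nonnegative stationary profile cannot vanish at a free layer, since Eq. (6) would make it vanish everywhere. A minimizer therefore has no such zero. It has no sign change either, because removing one lowers $V$.

Now read the profile from layer $0$, and delete each layer that is farther from $z_s$ than some earlier layer. Append the same number of layers equal to $z_s$. Unless the profile was already monotone, this strictly lowers $\Phi$.

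### B. Lindblad master equation for the slab

Each free layer obeys Eq. (5) with $b=b_\ell(z)$. The steady states are thus in one-to-one correspondence with the stationary profiles, for any $\gamma$.

Equation (5) gives $d|\mathbf m|^2/dt\le-2\gamma(|\mathbf m|^2-a^2)$, and $|b_\ell|\le6$ always. For $T>0$, every trajectory therefore enters an invariant set $|\mathbf m_\ell|\le r_0<1$ that contains all the Gibbs vectors $\mathbf m^{\rm eq}(b_\ell)$. We work in this set, or in the full Bloch ball if $T=0$.

The *quench* is the protocol of Ref. [4], in which all free layers start in the stable bulk state.

Throughout, $0\le T<T_0$ is fixed and $h$ is close to $h_c(T)$. The positive constants $c$ and $C$ may depend on $T$ and on the function $\gamma$, but never on $h$ or $L$. We write $A\asymp B$ for $cB\le A\le CB$. For example,

$$\delta:=W(z_f)-W(z_s)\asymp|h-h_c| .$$

## IV. Results

We begin with the energy balance of the LE and with the pinning of a single interface. We then apply both to the thickness of the film and to its relaxation time.

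### A. Energy

Define $\mathcal D=\sum_\ell D_\ell$, where

$$D_\ell=-TS(\mathbf m_\ell)-\mathbf B_\ell\cdot\mathbf m_\ell+\Lambda(b_\ell)\ge0 .$$

For $T>0$, $D_\ell/T$ is the relative entropy with respect to the instantaneous Gibbs state, so $D_\ell\asymp|\mathbf m_\ell-\mathbf m^{\rm eq}_\ell|^2$. For $T=0$, $D_\ell=R_\ell(1-\mathbf n_\ell\cdot\mathbf m_\ell)$. In both cases, by Eqs. (2) and (5),

$$|\dot{\mathbf m}|^2+\sum_\ell|\mathbf m_\ell-\mathbf m_\ell^{\rm eq}|^2\le C\mathcal D,\qquad \mathcal F-\Phi\le\mathcal D .\tag{8}$$

**Result 1.** *Along the LE, $\dot{\mathcal F}\le-c\mathcal D$. Every trajectory converges to a steady state. Every local minimum of $\Phi$ gives a Lyapunov-stable steady state.*

The first statement is a quantitative, self-consistent version of Spohn's inequality [14].

*Proof.* Let $m_\parallel$ and $m_\perp$ be the components of $\mathbf m_\ell$ along and across $\mathbf n_\ell$. Precession does not change $\mathcal F$. At $T=0$ one finds directly $\dot{\mathcal F}=-2\sum_\ell\gamma_\ell D_\ell$.

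For $T>0$, set $g(r)=T\,{\rm artanh}(r)/r\ge T$ and $r=|\mathbf m_\ell|$. Then $\partial\mathcal F/\partial\mathbf m_\ell=g(r)\mathbf m_\ell-\mathbf B_\ell$ and $R=g(a)a$. The layer contributes $-\gamma X$ to $\dot{\mathcal F}$, where

$$\begin{aligned}X&=g(r)m_\perp^2+2\,[g(r)m_\parallel-g(a)a]\,(m_\parallel-a)\\&\ge g(r)m_\perp^2+2T(m_\parallel-a)^2-2\,[g(r)-g(m_\parallel)]\,m_\parallel(a-m_\parallel).\end{aligned}$$

The last term is negative only if $0<m_\parallel<a$. The power series of $(1-r^2)g(r)$ shows that it decreases with $r$, and therefore

$$[g(r)-g(m_\parallel)](1-m_\parallel^2)\le g(r)m_\perp^2 .$$

We also have $2m_\parallel(a-m_\parallel)\le a(1-m_\parallel^2)$. The last term is thus at least $-a\,g(r)m_\perp^2$. Hence $X\ge T(1-a)|\mathbf m_\ell-\mathbf m_\ell^{\rm eq}|^2$, which proves the inequality.

It follows that $\mathcal D$ is integrable in time. Being Lipschitz, it tends to zero, so every limit point of the trajectory is a steady state.

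Let $z^\circ$ be a stationary profile and $\Phi^\circ=\Phi(z^\circ)$. Since $\Phi$ is analytic, the Łojasiewicz inequality [15] gives $|\Phi-\Phi^\circ|^\nu\le C'|\nabla\Phi|$ near $z^\circ$, for some $\nu\in[\frac12,1)$. Primed constants may depend on $z^\circ$. By Eq. (8), $|\nabla\Phi|\le C'\sqrt{\mathcal D}$, and so $(\mathcal F-\Phi^\circ)^\nu\le C'\sqrt{\mathcal D}$ while $\mathcal F>\Phi^\circ$. Therefore

$$|\dot{\mathbf m}|\le-C'\frac{d}{dt}(\mathcal F-\Phi^\circ)^{1-\nu}.$$

A trajectory that comes close enough to the steady state, and along which $\mathcal F\ge\Phi^\circ$, thus has a small remaining length. Applied at a limit point, this proves convergence. Applied at a local minimum, it proves stability. ∎

### B. Pinning

At $h=h_c$, consider an infinite stack with free energy

$$\Phi_\infty(z)=\sum_{\ell\in\mathbb Z}\big[W(z_\ell)-W(0)+V(z_\ell,z_{\ell+1})\big].$$

Let $E_0$ be its infimum over profiles that tend to $0$ on the left and to $z_F$ on the right. We call a minimizer a *minimal kink* [9]. The reductions in (F3) apply here too. They allow us to restrict to nondecreasing profiles in $[0,z_F]$, and they show that minimal kinks are of this kind and are positive.

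**(F4) Compactness.** Take nondecreasing profiles with these limits and with $\Phi_\infty\to E_0$, centered so that $z_0<z_F/2\le z_1$. Then a subsequence converges uniformly to a minimal kink. Indeed, a pointwise limit is monotone and has $\Phi_\infty\le E_0$ by Fatou's lemma. Its two limits must be the wells $0$ and $z_F$, and monotonicity makes the convergence uniform. In particular, minimal kinks exist.

We also need two kinds of nondecreasing profile, each constant for $\ell\le0$ and for $\ell\ge K$, for some $K$.

- An *upper barrier* $\overline z$ satisfies $\overline z_\ell>\mathcal G_\ell(\overline z)$ for all $\ell$. It runs from $p_+\in(0,z_*)$ to $c_+\in(z_F,1)$.
- A *lower barrier* $\underline z$ satisfies $\underline z_\ell<\mathcal G_\ell(\underline z)$ for all $\ell$. It runs from $-p_-$ to $c_-\in(z_*,z_F)$, with $0<p_-<\min(z_*,\frac14)$.

Each definition consists of finitely many strict inequalities. A barrier therefore survives small changes of $h$ and $T$.

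We call $T$ a *pinning temperature* if, at $h_c(T)$, both barriers exist and there are finitely many minimal kinks up to translation.

**Result 2.** *Every $T\le0.4$ is a pinning temperature, and so are all but finitely many $T\in(0.4,T_0)$. At a pinning temperature, for $h$ near $h_c$ and large $L$, the slab has at least $cL$ stable steady states. For $T\le0.4$ it has at least $L-7$ throughout the window*

$$2.6302\le h\le2.6321 .\tag{9}$$

This window contains the fields $2.631$ and $2.632$ used in Ref. [4]. The uniqueness found there for three and four layers is compatible with Result 2, because such slabs are shorter than the barriers.

*Proof.* **Step 1: explicit barriers.** At $T=0$ and for $z_\ell,b_\ell>0$, the difference $\mathcal G_\ell(z)-z_\ell$ has the sign of $h_\ell-h$, where

$$h_\ell=\sqrt{1-z_\ell^2}\,\Big[1+2z_\ell^2+z_{\ell-1}^2+z_{\ell+1}^2+\frac{z_{\ell-1}+z_{\ell+1}}{2z_\ell}\Big].\tag{10}$$

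The table gives two profiles as exact decimals. The values of $h_\ell$ follow by substitution in Eq. (10) and are rounded to five places.

| $\ell$ | $\underline z_\ell$ | $h_\ell(\underline z)$ | $\overline z_\ell$ | $h_\ell(\overline z)$ |
|---|---|---|---|---|
| $<0$ | −0.0001 | n/a | 0.0098 | 2.00029 |
| 0 | −0.0001 | n/a | 0.0098 | 2.62820 |
| 1 | 0.0110 | 2.63320 | 0.0221 | 2.62871 |
| 2 | 0.0360 | 2.63301 | 0.0620 | 2.62998 |
| 3 | 0.1057 | 2.63236 | 0.1758 | 2.63015 |
| 4 | 0.2895 | 2.63225 | 0.4359 | 2.63011 |
| 5 | 0.5974 | 2.63217 | 0.7066 | 2.63003 |
| 6 | 0.7721 | 2.63222 | 0.8059 | 2.63007 |
| 7 | 0.8211 | 2.63219 | 0.8308 | 2.62786 |
| 8 | 0.8311 | 2.63623 | 0.8380 | 2.61521 |
| $>8$ | 0.8311 | 2.64876 | 0.8380 | 2.62412 |

The negative entries of $\underline z$ also satisfy the required inequality. For $\ell<0$ we have $|G(b_\ell)|\le|b_\ell|/h<0.0001$, and for $\ell=0$ we have $b_0>0$.

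At $T>0$, $G$ is multiplied by $a<1$, which only helps $\overline z$. For $\underline z$, each $h_\ell$ is multiplied by $[(a^2-z_\ell^2)/(1-z_\ell^2)]^{1/2}$. If $T\le0.4$, then $1-a^2\le4e^{-2\beta h}<8\times10^{-6}$, so $h_\ell$ drops by less than $4\times10^{-5}$.

All the inequalities thus hold throughout (9). Those in the constant tails fix the sign of $W'$ and give $0.0098<z_*<0.8311<z_F<0.838$. Both profiles are therefore barriers.

It remains to locate $h_c(T)$. At $T=0$, the derivative of $W(z_F)-W(0)$ in $h$ is $1-\sqrt{1-z_F^2}>0.44$. By Eq. (4), this difference has opposite signs at the two ends of (9), with modulus above $4\times10^{-4}$. By Eq. (2), raising the temperature to $T\le0.4$ changes $W$ by at most $Te^{-2\beta h}<10^{-6}$. Hence $h_c(T)$ lies inside (9).

**Step 2: a barrier excludes sliding.** Call $T\in[0,T_0]$ *sliding* if, at $h_c(T)$, there is a continuous positive function $u$, with limits $0$ and $z_F$, such that $z_\ell=u(s+\ell)$ is stationary for every real $s$.

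Suppose that a lower barrier also exists. The inequalities $u(s+\ell)>\underline z_\ell$ hold for all $\ell$ when $s$ is large, and fail for some $\ell$ when $s$ is very negative. On a bounded range of $s$, only finitely many of them can fail. Lowering $s$ therefore produces a first contact, where (F1) gives $u(s+\ell)\ge\mathcal G_\ell(\underline z)>\underline z_\ell$. This is a contradiction.

**Step 3: infinitely many minimal kinks imply sliding.** For positive profiles, the stationarity condition defines an analytic, locally invertible map $(z_{\ell-1},z_\ell)\mapsto(z_\ell,z_{\ell+1})$, as in Ref. [8]. The wells $z=0$ and $z=z_F$ are hyperbolic fixed points, with multipliers $e^{\pm\kappa(z)}$ given by

$$\cosh\kappa(z)=1+\frac{W''(z)}{1+4z^2}.\tag{11}$$

We use the analytic invariant manifold theorem [16]. At a hyperbolic fixed point of an analytic planar map, the local stable and unstable curves have analytic parametrizations that linearize the map on them and depend analytically on parameters.

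Every positive stationary profile that tends to $0$ on the left is thus a member of one family $z_\ell(s)$. It satisfies $z_\ell(s)=U(e^{\kappa(0)(s+\ell)})$ for very negative $\ell$, with $U$ analytic, and is continued to the right by the map.

Let $\mathcal S$ be the set of $s$ for which $z(s)$ is a minimal kink. It is invariant under $s\to s+1$. It is closed by (F4), since the bound on $\Phi_\infty$ keeps the center of the kink bounded when $s$ is bounded. If there are infinitely many minimal kinks up to translation, $\mathcal S$ has an accumulation point $s_0$.

Choose $n$ so large that $(z_n(s_0),z_{n+1}(s_0))$ is close to the F fixed point. There the stable curve is the graph of an analytic function $f$. The function

$$\Xi(s)=z_{n+1}(s)-f(z_n(s))\tag{12}$$

is analytic near $s_0$. It vanishes on $\mathcal S$, because a monotone kink stays near F after step $n$. It therefore vanishes identically near $s_0$.

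The nearby profiles $z(s)$ are then kinks with exponential tails. They are stationary, so $d\Phi_\infty(z(s))/ds=0$, and they are all minimal. The accumulation points of $\mathcal S$ thus form a nonempty set that is both open and closed. Hence $\mathcal S=\mathbb R$, and $u(s)=z_0(s)$ shows that $T$ is sliding.

**Step 4: finitely many minimal kinks imply barriers.** Take a minimal kink $k$ and a small $\rho\le\rho_0$ such that the ball $\sup_\ell|z_\ell-k_\ell|\le\rho$ contains no other. Choose $n$ so that $k_\ell$ is within $\rho$ of its limit for $|\ell|\ge n$. Let $k^\epsilon$ minimize

$$\Phi_\infty(z)-\epsilon\sum_{|\ell|\le n}z_\ell$$

over the ball. It exists by pointwise compactness and lower semicontinuity.

As $\epsilon\to0$, we have $\Phi_\infty(k^\epsilon)\to E_0$, and hence $k^\epsilon\to k$ pointwise. The free energy in the far tails is then uniformly small, so the convergence is uniform. For small $\epsilon$, the minimizer thus lies inside the ball and satisfies

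$$\varphi(k^\epsilon_\ell)-b_\ell(k^\epsilon)=\epsilon\,\mathbf 1_{|\ell|\le n}.$$

Take $\epsilon>0$ and add a much smaller constant $\epsilon'>0$ to every entry. The new profile obeys $z_\ell>\mathcal G_\ell(z)$ with a uniform margin. This follows from the last equation for $|\ell|\le n$, and from (F2) elsewhere. We may therefore replace its far tails by their limits $\epsilon'$ and $z_F+\epsilon'$.

Finally, replace $z_\ell$ by $\min_{j\ge\ell}z_j$. This makes the profile nondecreasing and, by (F1), preserves the inequalities. The new left value is close to $0$ and has $W'>0$, so it is positive. We have built an upper barrier. Reversing the signs of $\epsilon$ and $\epsilon'$, and using $\max_{j\le\ell}z_j$, gives a lower barrier.

**Step 5: continuation in temperature.** Steps 2–4 show that each $T\in[0,T_0]$ is either pinning, or sliding with $\mathcal S=\mathbb R$, and not both. These static steps also apply at $T_0$, where $h_c=0$. Since barriers persist, the sliding temperatures form a closed set. By Step 1, this set avoids $[0,0.4]$.

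Suppose that it accumulates at $T_1$, which is then sliding. For $s\in[0,1]$ and $T$ near $T_1$, one value of $n$ serves in Eq. (12), and $\Xi(s,T)$ is analytic. Here we use the analyticity of $h_c^2(T)$, and of $G$ in $(h^2,T)$. The function $\Xi$ vanishes for all $s$ along a sequence of temperatures tending to $T_1$, so it vanishes identically. Every $T$ near $T_1$ is therefore sliding.

The accumulation points of the sliding set are thus open and closed in $(0,T_0]$. They avoid $(0,0.4)$, so there are none. By compactness of $[0.4,T_0]$, the sliding set is finite.

**Step 6: steady states.** Orient the slab with P on the left. Translate the barriers so that $\underline z\le\overline z$ and both lie within the slab. The frozen values then lie between them.

Minimize $\Phi$ over the box $\underline z\le z\le\overline z$. By (F1), $\partial_\ell\Phi>0$ on each upper face and $\partial_\ell\Phi<0$ on each lower face. The minimizer is therefore interior, and it is stable by Result 1. Translates of the box by multiples of a fixed length are disjoint, which gives $cL$ states.

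The tabulated barriers are already ordered, and $\overline z_4<\underline z_5$. Their translates by $0,1,\dots,L-8$ thus give $L-7$ disjoint boxes. ∎

### C. Thickness

Let $\kappa=\kappa(z_f)$ be the rate (11) of the film phase, evaluated at $h_c$. We first describe the equilibrium film.

**Result 3.** *For every $T<T_0$, and for $L\ge C\ln(1/|h-h_c|)$, each equilibrium profile satisfies*

$$\mathcal A=\frac1{2\kappa}\ln\frac1{|h-h_c|}+O(1).\tag{13}$$

*At a pinning temperature, let $j$ be a large integer and $L\ge Cj$. On each side of $h_c$ there is a field $h^{(j)}$, with $|h^{(j)}-h_c|\asymp e^{-2\kappa j}$, at which two equilibrium profiles coexist whose thicknesses differ by at least $c$.*

At $T=0$, Eqs. (4) and (11) give $1/(2\kappa)\simeq0.467$ for $h<h_c$ and $1/(2\kappa)\simeq0.323$ for $h>h_c$. The low-temperature fits of Ref. [4] gave $0.38$ and $0.43$. The continuum amplitude of Ref. [3] is recovered by replacing $\cosh\kappa-1$ with $\kappa^2/2$.

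*Proof.* Put $v_\ell=(z_\ell-z_s)/(z_f-z_s)$. By (F3), this decreases from $1$ to $0$. Let $n$ be the last layer with $v_\ell\ge\frac12$.

Comparison with a step profile gives $\Phi<\frac12$, so at most $C$ layers are farther than $\rho_0$ from the wells. By (F2), the profile approaches the wells exponentially on both sides of $n$. Thus $\mathcal A=n+O(1)$ and $\sum_\ell v_\ell(1-v_\ell)\le C$.

Let $\Phi_c(v)$ be the value of $\Phi_\infty$ for the same $v$, converted with the wells at $h_c$, extended by constants, and reflected if necessary. Between $h_c$ and $h$, the on-site term changes by $\delta v_\ell+O(\delta)v_\ell(1-v_\ell)$. A bond term changes by $O(\delta)(v_\ell-v_{\ell+1})^2$. Hence

$$\Phi=\Phi_c(v)+\delta n+O(\delta).\tag{14}$$

In particular, $\delta n\le C$.

We next estimate $d_\ell=|z_\ell-z_f|$ next to the surface. We have $d_0=0$, and $d_1>0$ because the profile is not constant. Stationarity gives $d_{\ell+1}\le Cd_\ell$ for $\ell\ge1$. The ratios $r_\ell=d_{\ell+1}/d_\ell\ge1$ then obey

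$$r_\ell=2\cosh\kappa_h-1/r_{\ell-1}+O(d_{\ell+1}),\qquad 1/r_0=0,$$

where $\kappa_h=\kappa+O(\delta)$ is the rate (11) at the field $h$. For $\ell\ge2$ this implies

$$|r_\ell-e^{\kappa_h}|\le e^{-\kappa_h}|r_{\ell-1}-e^{\kappa_h}|+Cd_{\ell+1}.$$

Consequently $\sum_{\ell\le n}|r_\ell-e^{\kappa_h}|\le C$. Since $d_{n+1}\asymp1$ and $\delta n\le C$, we obtain $d_1\asymp e^{-\kappa n}$.

In the extended profile, the derivative of $\Phi_c$ with respect to $v_0$ has modulus at least $cd_1$. Moving that layer alone lowers $\Phi_c$ by at least $cd_1^2$, and the result is still at least $E_0$. Equation (14) now gives

$$\Phi\ge E_0+ce^{-2\kappa n}+\delta n-C\delta .\tag{15}$$

For an upper bound, center a minimal kink at $n_*=\lfloor\ln(1/\delta)/2\kappa\rfloor$ and replace its entries at $\ell\le0$ and $\ell\ge L$ by the wells. Its tails decay at the rates (11). The cost in $\Phi_c$ is therefore at most $Ce^{-2\kappa n_*}+Ce^{-2\kappa(z_s)(L-n_*)}\le C\delta$. Equation (14) also holds for this profile, so

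$$\min\Phi\le E_0+\delta n_*+C\delta .\tag{16}$$

Equations (15) and (16) give $(n-n_*)+ce^{2\kappa(n_*-n)}\le C$. Hence $|n-n_*|\le C$, which proves Eq. (13).

The same estimates give $\Phi_c(v)\le E_0+C\delta$. By (F4), the centered equilibrium profile approaches the set of minimal kinks as $h\to h_c$. At a pinning temperature this set is finite. The tails are uniformly exponential, so $\mathcal A$ modulo $1$ approaches a finite set.

There is thus a fixed interval $I$ such that, near $h_c$, no equilibrium thickness lies in any translate $j+I$ with $j$ an integer. By Eq. (13), the thickness passes from one side of $j+I$ to the other within a range $|h-h_c|\asymp e^{-2\kappa j}$. The fields having a minimizer below $j+I$, and those having one above it, form two closed sets that cover this range. They must intersect, and a common point is $h^{(j)}$. ∎

The quench does not follow Eq. (13). Call a layer *converted* if $|z_\ell|\ge z_*$ when $h>h_c$, or if $z_\ell\le z_*$ when $h<h_c$.

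**Result 4.** *Fix a pinning temperature and any bath coupling. For all $L$ and all $h\ne h_c$ near $h_c$, at most $C$ layers are converted at any time during the quench. The final state has $|\mathcal A|\le C$.*

The idea is that the interface can cross a barrier only while some layer is appreciably out of local equilibrium. This dissipates free energy, and the total supply is bounded.

*Proof.* Initially $\mathcal F=(z_F^2+z_F^4)/4<\frac12$. By Result 1, $\Phi<\frac12$ at all times and $\int_0^\infty\mathcal D\,dt\le C$. Since $V(z,w)\ge-zw$, we also have

$$z_\ell z_{\ell+1}>-\tfrac12\quad\text{at all times}.\tag{17}$$

Fix barriers that are valid for all $h$ near $h_c$. We may assume $p_+<p_-$. Indeed, every constant in $(0,z_*)$ satisfies the upper-barrier inequality strictly, so the left tail of $\overline z$ can be prolonged by slowly decreasing values.

Choose $\epsilon>0$ smaller than all the margins in the barrier inequalities, and smaller than $w-G(2w+4w^3)$ for all $w\in[c_+,1]$. Choose $\rho$ smaller than $\rho_0$, $p_+$, $z_F-c_-$, and half the distance from $z_*$ to the wells.

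Call a layer *good* if it is free and $|z_\ell-z_s|\le\rho$. Let $\mathcal N(t)$ be the number of converted layers. Because $\Phi<\frac12$, at most $C$ layers are farther than $\rho$ from every well. Hence at most $\mathcal N(t)+C$ layers are not good.

Call a time interval $[j,j+1]$ *active* if $\max_\ell|\mathbf m_\ell-\mathbf m^{\rm eq}_\ell|\ge\epsilon$ somewhere in it. This maximum is Lipschitz in time, uniformly in $L$. By Eq. (8), each active interval contributes at least $c$ to $\int\mathcal D\,dt$. The time axis therefore splits into at most $C$ active intervals and at most $C$ *quiet* stretches of arbitrary duration.

In an active interval, Eq. (8) gives $\sum_\ell|z_\ell(t)-z_\ell(j)|^2\le C$. A good layer must move a fixed distance to be converted. Thus $\mathcal N$ grows by at most $C$.

In a quiet stretch, every free layer satisfies

$$|z_\ell-\mathcal G_\ell(z)|<\epsilon .\tag{18}$$

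Applying this where $|z_\ell|$ is largest shows that $|z_\ell|<c_+$ everywhere. Suppose that, at the start $t_1$ of the stretch, all layers within distance $2K+1$ of $\ell_0$ are good. We claim that $\ell_0$ is not converted during the stretch.

*Case $h>h_c$.* The profile $Z_\ell=\overline z_{|\ell-\ell_0|-1}$ satisfies $Z_\ell>\mathcal G_\ell(Z)+\epsilon$, and $|z|<Z$ at time $t_1$. A first contact would occur at a free layer. There, Eq. (18) and (F1) would give

$$Z_\ell=|z_\ell|\le\mathcal G_\ell(|z|)+\epsilon\le\mathcal G_\ell(Z)+\epsilon<Z_\ell ,$$

which is impossible. Thus $|z_{\ell_0}|<p_+<z_*$ throughout the stretch.

*Case $h<h_c$.* We first control the negative part $z^-=\max(-z,0)$. If $z_\ell<0$, a positive neighbor $w$ contributes $w(|z_\ell|w-\frac12)$ to $-b_\ell$, and this is negative by Eq. (17). Hence $-b_\ell(z)\le b_\ell(z^-)$, and the contact argument above applies to $z^-$. Centering it at each layer within distance $K+1$ of $\ell_0$ shows that $z_\ell>-p_+>-p_-$ on these layers throughout the stretch.

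On the same layers, compare $z$ with $Z'_\ell=\underline z_{K+1-|\ell-\ell_0|}$. At time $t_1$ we have $z>Z'$. At the two outermost layers $Z'_\ell=-p_-$, so no contact occurs there. A first contact at an inner layer would give

$$Z'_\ell=z_\ell\ge\mathcal G_\ell(z)-\epsilon\ge\mathcal G_\ell(Z')-\epsilon>Z'_\ell ,$$

which is again impossible. Thus $z_{\ell_0}>c_->z_*$, and the claim is proved.

It follows that $\mathcal N(t)\le(4K+3)[\mathcal N(t_1)+C]$ in a quiet stretch. We have $\mathcal N(0)=1$, and the number of intervals and stretches is bounded. Hence $\mathcal N(t)\le C$ for all $t$.

The final state is stationary and has at most $C$ layers that are not good. By (F2), $|z_\ell-z_s|$ decays geometrically with the distance from those layers. Summing over $\ell$ gives $|\mathcal A|\le C$. ∎

### D. Time

At a steady state, let $-\Delta$ be the largest real part of an eigenvalue of the linearized LE. We take $\tau=1/\Delta$ as the relaxation time. It governs the late-time approach to the steady state, which Ref. [4] monitors through a small threshold.

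Let $\mathsf H$ be the Hessian of $\Phi$ at that state, and let $\mu$ be its lowest eigenvalue. Neither depends on $\gamma$. For each layer, define

$$\chi^\perp=\frac{ah^2}{R^3},\qquad\chi^\parallel=\frac{\beta(1-a^2)b^2}{R^2},\qquad\zeta=\frac{1}{(\chi^\perp+\chi^\parallel)^2}\Big[\frac{\gamma\chi^\perp}{\gamma^2+4R^2}+\frac{\chi^\parallel}{2\gamma}\Big],$$

with $\chi^\parallel=0$ at $T=0$.

**Result 5.** *(a) A steady state with $\mu<0$ is linearly unstable. If $\mu\ge0$, then $\Delta\asymp\mu$, and for small $\mu$*

$$\Delta=[1+O(\mu)]\,\min_{\psi\ne0}\frac{\psi\cdot\mathsf H\psi}{\sum_\ell\zeta_\ell\psi_\ell^2}.\tag{19}$$

*(b) For equilibrium profiles and $L\ge C\ln(1/\epsilon)$,*

$$\int_{\epsilon\le|h-h_c|\le2\epsilon}\tau\,dh\le C .\tag{20}$$

*At a pinning temperature, the integral tends to zero as $\epsilon\to0$.*

By (a), changing $\Gamma$ alters $\tau$ only by a bounded factor along any given family of stable steady states. It cannot change an exponent. By (b), a law $\tau\asymp|h-h_c|^{-\alpha}$ for the equilibrium film requires $\alpha\le1$, and $\alpha<1$ at a pinning temperature.

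*Proof of (a).* Let $\mathsf J_{\ell j}=\partial b_\ell/\partial z_j$, which is a real symmetric matrix. Let $\gamma_0>0$ be the minimum of $\gamma(R)$ over $|b|\le6$.

Consider an eigenmode $\boldsymbol\xi_\ell e^{\lambda t}$ with ${\rm Re}\,\lambda\ge-\gamma_0/2$, and put $f=\mathsf J\xi^z$. Linearizing Eq. (5) gives

$$\boldsymbol\xi_\ell=(\lambda+M_\ell)^{-1}M_\ell\,(\partial_b\mathbf m^{\rm eq}_\ell)\,f_\ell .$$

The eigenvalues of $M$ are $2\gamma$ and $\gamma\pm2iR$. With $p=\lambda+\gamma$, the $z$ component reads

$$\xi^z_\ell=\chi_\ell(\lambda)f_\ell,\qquad\chi(\lambda)=\chi^\perp\frac{\gamma p+4R^2}{p^2+4R^2}+\chi^\parallel\frac{2\gamma}{\lambda+2\gamma}.\tag{21}$$

For nonreal $\lambda$, and since $2\,{\rm Re}\,p\ge\gamma$,

$$-\frac{{\rm Im}\,\chi}{{\rm Im}\,\lambda}=\chi^\perp\frac{\gamma|p|^2+4R^2(2\,{\rm Re}\,p-\gamma)}{|p^2+4R^2|^2}+\chi^\parallel\frac{2\gamma}{|\lambda+2\gamma|^2}>0 .\tag{22}$$

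However, $f\ne0$, and $\sum_\ell\overline{\chi_\ell}|f_\ell|^2=\overline{\xi^z}\cdot\mathsf J\xi^z$ is real. Hence every eigenvalue with ${\rm Re}\,\lambda\ge-\gamma_0/2$ is real.

For real $\lambda\ge-\gamma_0/2$, $\chi_\ell$ is positive, and the right side of Eq. (22) equals $-\chi'_\ell$. The eigenvalues in this range are exactly the points at which

$$\mathsf H(\lambda)={\rm diag}\,[1/\chi_\ell(\lambda)]-\mathsf J$$

is singular. This matrix increases strictly with $\lambda$ and is positive for large $\lambda$. Moreover $\mathsf H(0)=\mathsf H$, because $\chi(0)=G'(b)$. If $\mu<0$, there is therefore a positive eigenvalue.

Now let $\mu\ge0$. On $[-\gamma_0/2,0]$ we have $c\le(1/\chi_\ell)'\le C$. If the lowest eigenvalue of $\mathsf H(\lambda)$ vanishes in this interval, it does so at $\lambda=-\Delta$, and $\Delta\asymp\mu$. Otherwise $\Delta$ and $\mu$ both lie between $c$ and $C$, because the linearized LE and $\mathsf H$ have uniformly bounded norms.

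Finally, $1/\chi_\ell(\lambda)=1/\chi_\ell(0)+\zeta_\ell\lambda+O(\lambda^2)$, which gives Eq. (19). ∎

*Proof of (b).* We first show that equilibrium profiles decrease with $h$, by the usual argument for submodular functions [17]. Let $z$ and $z'$ be minimizers at fields $h<h'$. Since $z_F$ decreases with $h$, the profile $\max(z,z')$ is admissible at $h$, and $\min(z,z')$ is admissible at $h'$.

This exchange does not raise the sum of the bond terms, because $\partial_z\partial_wV<0$ on $[0,1]^2$. If $z'_\ell>z_\ell$ anywhere, it strictly lowers the sum of the on-site terms, because Eq. (3) gives $\partial_h\varphi\ge cz$. Minimality therefore forces $z'\le z$.

Each $z_\ell(h)$ is thus monotone, and differentiable almost everywhere. At a point of differentiability, the stationarity condition gives

$$\mathsf H\,(-dz/dh)=w,\qquad w_\ell\ge cz_\ell>0 .$$

The motion of the frozen F layer contributes to $w$ with a positive sign.

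The off-diagonal entries $\mathsf H_{\ell,\ell\pm1}$ are negative, so the normalized lowest eigenvector $\psi$ is positive. Projecting the last equation on $\psi$ shows that $\mu>0$. Then $\mathsf H^{-1}$ has nonnegative entries, and

$$|dz_\ell/dh|\ge(\mathsf H^{-1})_{\ell\ell}\,w_\ell\ge cz_\ell\psi_\ell^2/\mu .\tag{23}$$

Consider one side of $h_c$. By the proof of Result 3, throughout the range of integration the interface lies in one fixed set $Y$ of at most $C$ consecutive layers. We take $Y$ large enough that, outside it, each diagonal entry of $\mathsf H$ exceeds the sum of the moduli of the off-diagonal entries in its row by at least $c$. Therefore

$$\mu\ge c-C\sum_{\ell\in Y}\psi_\ell^2 .$$

On $Y$ we have $z_\ell\ge c$, because $z_\ell\ge G(z_{\ell\pm1}/2)$ and some layer of $Y$ has $z_\ell\ge z_F/2$. Combining these bounds with Eq. (23) and part (a) gives

$$\tau\le\frac C\mu\le C\Big(1+\sum_{\ell\in Y}\Big|\frac{dz_\ell}{dh}\Big|\Big).$$

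For a monotone function, the integral of the modulus of its derivative is at most the Lebesgue measure of its range. For $z_\ell$ this measure is at most $1$, which proves Eq. (20).

At a pinning temperature, each $z_\ell$ with $\ell\in Y$ lies within $o(1)$ of a finite set, namely the values that the minimal kinks take within a bounded distance of their centers. The measure of its range then tends to zero, and so does the integral. ∎

## V. Conclusions

We have determined the asymptotic behavior of the wetting film in the discrete quantum Ising slab. The logarithmic law holds in equilibrium at every temperature, with the amplitude given by Eqs. (11) and (13). At every pinning temperature, however, the film grows through first-order layering transitions, and the LE has a number of stable steady states at least proportional to $L$.

A film grown from the uniform state stops at a bounded thickness for every bath coupling. Its apparent divergence is therefore a crossover. Likewise, the exponents between $1.4$ and $2.1$ fitted in Ref. [4] cannot be asymptotic exponents of the equilibrium film. The bath affects a soft mode through the friction coefficients $\zeta_\ell$, and it may affect which pinned state the quench selects.

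Three questions remain open. We have not excluded a finite set of sliding temperatures above $T=0.4$, at which Results 1 and 5(a) and Eqs. (13) and (20) would still hold. We have bounded the equilibrium relaxation exponent, but have not proved that $\tau$ stays finite at $h_c$. Finally, our results concern the limit $N\to\infty$ taken first, as in Ref. [4]. At finite $N$, activation and tunneling should connect the pinned states, and the rates of these processes would control the final approach to equilibrium.
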